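\documentclass[12pt]{revtex4}
\usepackage{amsmath}
\newcommand{\eps}{\epsilon}
\newcommand{\cA}{{\cal A}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Exact decay probability at the two-excitation antiresonance
in spin and qubit chains with a defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the problem of resonant two-excitation scattering in an XXZ
chain with one on-site defect. A magnon that hits an excitation
localized on the defect can carry it away in a bound pair. Interference
is known to cancel this decay to leading order in the inverse anisotropy
$1/\Delta$. We find the decay probability exactly, at finite $\Delta$,
in terms of a Weierstrass function and one explicit integral. The
probability is strictly positive for all $\Delta\geq3$. For large
$\Delta$ it falls off as $\Delta^{-5}$.
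\end{abstract}

\maketitle

Arrays of permanently coupled qubits realize spin chains whose disorder
can be set site by site. Detuning one qubit creates a defect, which can
trap an excitation. Whether the trapped excitation survives collisions
with mobile ones is a basic question, both for storing a qubit state and
for understanding how interaction competes with disorder. It is hard
even for one defect, because a local field in the bulk destroys the
integrability of the XXZ chain \cite{Santos04}.

Dykman and Santos \cite{DS03,SD03} considered the resonant case, where
energy conservation allows a magnon to pull the trapped excitation off
the defect. They discovered an antiresonance: the amplitude of this
process vanishes to zeroth order in the inverse anisotropy $1/\Delta$.
They later found the same cancellation for bosons \cite{SD12}. The size
of the remainder was left open, as was the behavior at finite $\Delta$.
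Related exact results concern Bethe-type states of two bosons with a
defect, which span one parity sector \cite{Braak}. Departures from the
Bethe form have been studied numerically \cite{Braak} and, for three
particles on a line, perturbatively \cite{Lamacraft}. To our knowledge,
the decay probability in the XXZ chain has not been calculated.

In this Letter we obtain this probability in closed form,
Eq.~(\ref{main}), with no expansion in the anisotropy or in the defect
energy. We then prove that it never vanishes for $\Delta\geq3$, and find
its large-$\Delta$ form, Eq.~(\ref{asympt}). We use the kernel method
developed for random walks in a quadrant \cite{FIM}. It leads to a vector
Riemann--Hilbert problem, which we reduce to a scalar problem on a
Riemann surface, as is done for diffraction by wedges \cite{Antipov}. The
idea of solving few-body problems beyond the Bethe ansatz by functional
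equations goes back to work on three particles in the continuum
\cite{McGuire}.

The chain is infinite and has the defect on site $0$,
\begin{equation}
H=\frac12\sum_n(\varepsilon+g\delta_{n,0})\sigma_n^z
+\frac J4\sum_n\left(\sigma_n^x\sigma_{n+1}^x+\sigma_n^y\sigma_{n+1}^y
+\Delta\sigma_n^z\sigma_{n+1}^z\right),
\end{equation}
with $J,g,\Delta>0$. Excitations are up spins on a background of down
spins. We write the energy of two excitations as
$2(\varepsilon-J\Delta)+JE/2$ and put $U=2\Delta$, $V=2g/J$. The
amplitude $a(n,m)$ of finding them on sites $n<m$ obeys
\begin{equation}
\label{schr}
\sum_{l=\pm1}[a(n+l,m)+a(n,m+l)]
+[V(\delta_{n,0}+\delta_{m,0})+U\delta_{m,n+1}]\,a(n,m)=Ea(n,m),
\end{equation}
where $a(n,n)=0$.

The continuous spectrum has three parts \cite{DS03}. Two free magnons
have $|E|\leq4$. A bound pair (BP) with wave number $\theta_1$, and a
localized-delocalized pair (LDP) whose mobile magnon has wave number
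$\theta_2$, have the respective energies
\begin{equation}
E=U+\mu/U,\quad \mu=2+2\cos\theta_1;\qquad
E=\eps_L+2\cos\theta_2,\quad \eps_L=(V^2+4)^{1/2}.
\end{equation}
The trapped excitation has wave function $\xi^{|n|}$, where $0<\xi<1$,
$V=1/\xi-\xi$ and $\eps_L=1/\xi+\xi$. We take $E$ inside both the BP and
LDP bands, and assume
\begin{equation}
\label{range}
0<\theta_1,\theta_2<\pi,\qquad U>2,\qquad E>4,\qquad V^2\geq2 .
\end{equation}
For $\Delta\geq9/4$ the last three conditions hold in the entire overlap
of the bands, since there $E>U$ and $V^2>E(E-4)$.

States can be classified by parity, $a(-m,-n)=\eta a(n,m)$ with
$\eta=\pm1$. We seek the probability $P_\eta$ that an incident LDP of
parity $\eta$ leaves as a BP. A magnon arriving from one side removes the
trapped excitation with probability $(P_1+P_{-1})/2$.

We first rewrite Eq.~(\ref{schr}) for generating functions. For complex
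$x,y$ let $z=xy$, $\eps_x=x+1/x$ and $d_x=1/x-x$, and similarly for $y$.
We also use
\begin{equation}
\begin{gathered}
s_x=1+z-Ux,\qquad s_y=1+z-Uy,\qquad t_1=x+y-U,\qquad t_2=x+y-Uz,\\
h=x-\eta y,\qquad \nu=\eps_y-\eta\eps_x=h(1-\eta z)/z,\qquad
\kappa=U-\eps_x+\eta(U-\eps_y).
\end{gathered}
\end{equation}
For a bounded solution define, in the unit disk,
\begin{align*}
F(y)&=\sum_{m\geq1}a(0,m)y^m,&
F_1(y)&=\sum_{m\geq2}a(1,m)y^m+(Uy-1)a(0,1),\\
F_{-1}(y)&=\sum_{m\geq1}a(-1,m)y^m,&
\Phi(z)&=-\sum_{n\geq0}a(n,n+1)z^n,
\end{align*}
and put $A(x,y)=F_1(y)-xF(y)$, $B(x,y)=F_{-1}(y)-xF(y)$. Summing
Eq.~(\ref{schr}) over the regions $n>0$, $n<0<m$ and $n=0$ gives
\begin{equation}
\label{kernel}
\begin{aligned}
(\eps_x+\eps_y-E)\sum\nolimits_{1\leq n<m}a(n,m)x^ny^m&=A(x,y)-s_y\Phi(z),\\
(\eps_x+\eps_y-E)\sum\nolimits_{n,m\geq1}a(-n,m)x^ny^m&=B(x,y)+\eta B(y,x),\\
(E-V-\eps_y)F(y)&=F_1(y)+F_{-1}(y).
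\end{aligned}
\end{equation}
The first relation holds for $|y|,|z|<1$ and the second for $|x|,|y|<1$.

From now on $(x,y)$ lies on the curve $\eps_x+\eps_y=E$, that is,
$(1+z)(x+y)=Ez$, where the first two left-hand sides vanish. The part of
the curve with $|x|,|y|<1$ is an annulus $\cA$. Symmetric holomorphic
functions on $\cA$ are holomorphic functions of
\[
w=\eps_x\eps_y+4
\]
on the sphere cut along $[-2E,2E]$. The origin $x=y=0$ corresponds to
$w=\infty$, where $z\sim1/w$. The two banks of the cut are
$x=e^{\pm ik}$, $0\leq k\leq\pi$, and there $0<y<1$. On the curve,
\begin{equation}
\label{ids}
\begin{gathered}
s_xs_y=(1+z)^2-\mu z,\qquad s_xs_yt_1t_2=\mu z^2(w_B-w),\qquad
d_x^2d_y^2=w^2-4E^2,\\
(\eps_y-\eps_x)^2=E^2+16-4w,\qquad
(\eps_L-\eps_x)(\eps_L-\eps_y)=w-w_L,
\end{gathered}
\end{equation}
with $w_B=\mu+E^2/\mu$ and $w_L=E\eps_L-V^2$. The first identity shows
that $s_xs_y\neq0$ on the closure of $\cA$. It also shows that $s_y$
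vanishes at $z=e^{\pm i\theta_1}$, $y=(1+z)/U$, where $|y|<1<|x|$.

By Eq.~(\ref{kernel}), $B(y,x)=-\eta B(x,y)$ on $\cA$, and $B$ vanishes
at the origin. Hence $B/h$ is symmetric and holomorphic, and
\begin{equation}
v\equiv(A,B)^T=(s_y\Phi,\,h\Psi)^T,
\end{equation}
where $\Phi$ and $\Psi$ are holomorphic in $w$ off the cut, infinity
included. The combinations $F=(A+B)/(d_x-V)$ and $D=A-B$ depend on $y$
only. They are therefore holomorphic in $w$ across the cut, or
equivalently
\begin{equation}
\label{RH}
v(1/x,y)=\frac{N(x)\,v(x,y)}{V-d_x},\qquad
N(x)=\begin{pmatrix}V&d_x\\ d_x&V\end{pmatrix}.
\end{equation}
This is a Riemann--Hilbert problem for $(\Phi,\Psi)$.

Conversely, each solution of this problem gives a scattering state. The
variable $y$ maps $\cA$ onto the unit disk with a slit, and $d_x\neq V$
on $\cA$. By Eq.~(\ref{RH}), $F$, $D$ and
$F_{\pm1}=[(E-V-\eps_y)F\pm D]/2$ extend across the slit. Near $y=0$ we
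have $F=-\Phi(0)y+O(y^2)$, $F_{-1}=O(y)$ and
$F_1=(1-Uy)\Phi(0)+O(y^2)$, as their definitions require. The relation
$\Phi=A/s_y$, taken with $|y|\leq|x|$, continues $\Phi$ to $|z|\leq1$; at
$z=-1$ the zeros of $A$ and $s_y$ cancel. The first two right-hand sides
in Eq.~(\ref{kernel}) vanish on the curve and can be divided by
$\eps_x+\eps_y-E$. The Taylor coefficients of the quotients grow
subexponentially and solve Eq.~(\ref{schr}).

The only possible singularities of $F$ and $\Phi$ on the unit circle are
simple poles at $y=e^{\pm i\theta_2}$ and $z=e^{\pm i\theta_1}$. Since
$E>4$, the hopping term in Eq.~(\ref{schr}) can be inverted by a Neumann
series with an exponentially decaying kernel. Thus $a(n,m)$ is a sum of
LDP waves, BP waves and an exponentially decaying remainder. Up to
nonzero factors, the wave amplitudes are the residues
\begin{equation}
\label{amps}
\ell_L^\pm=(A+B)(\xi,e^{\pm i\theta_2}),\qquad
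\ell_B^\pm=A\big|_{s_y=0,\ z=e^{\pm i\theta_1}} .
\end{equation}

The problem (\ref{RH}) can be solved because it has a quadratic
invariant. Let
\begin{equation}
M=\diag(s_x,-\eta s_y)\,N(y)\,\diag(t_1,-\eta t_2)\,N(x),\qquad
q=v^TMv/s_y .
\end{equation}
Products of this type enter the consistency condition for the Bethe
ansatz in Ref.~\cite{Braak}. Here that condition would require $M$ to be
symmetric, whereas $M_{12}-M_{21}=UV\kappa zd_xd_y$. Multiplying out
gives $q=\alpha\Phi^2+\beta\Phi\Psi+\gamma\Psi^2$, with
\begin{equation}
\label{abc}
\begin{gathered}
\alpha=s_xs_y(V^2t_1-\eta d_xd_yt_2),\qquad
\gamma=h^2(V^2t_2-\eta d_xd_yt_1),\\
\beta=Vh\,[d_x(s_xt_1+s_yt_2)-\eta d_y(s_xt_2+s_yt_1)] .
\end{gathered}
\end{equation}
These coefficients are symmetric in $x,y$ and holomorphic on $\cA$.
Moreover, $\alpha\neq0$ on the closure of $\cA$. Indeed, $t_1\neq0$
because $U>2$, and
\begin{equation}
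\label{blaschke}
\left|\frac{d_xd_yt_2}{t_1}\right|
=\left|(1-x^2)(1-y^2)\,\frac{z-\mu/U^2}{1-\mu z/U^2}\right|<2\leq V^2 .
\end{equation}
The bound is evident on the boundary of $\cA$, and holds inside by the
maximum principle.

The substitution $x\to1/x$ turns $s_x,s_y$ into $t_1/x,t_2/x$. Together
with Eq.~(\ref{RH}) this gives, on the cut,
\begin{equation}
\label{inv}
\frac{q}{t_2(V-d_x)}=v(y,x)^TN(y)\,v(y,1/x).
\end{equation}
The right-hand side is the same on both banks. So, therefore, is
\begin{equation}
Q=\frac{\mu(w_B-w)(w-w_L)\,q}{t_2(V-d_x)(V-d_y)}=\frac{\Lambda q}{z^2},
\qquad
\Lambda=s_xs_yt_1\frac{(1-\xi x)(1-\xi y)}{(1+\xi x)(1+\xi y)} .
\end{equation}
The factor $\Lambda$ is symmetric and has no zeros or poles on the
closure of $\cA$. By Liouville's theorem, $Q$ is a polynomial in $w$ of
degree at most two.

The discriminant of $q$ is $h^2[(M_{12}-M_{21})^2-4\det M]$. From
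Eq.~(\ref{ids}), it equals $z^4R(w)/(1-\eta z)^2$, where
\begin{equation}
\label{R}
\begin{aligned}
R(w)={}&U^2V^2K^2(E^2+16-4w)(w^2-4E^2)\\
&-4\nu^2(E^2+\mu^2-\mu w)\left[(w+V^2)^2-E^2\eps_L^2\right].
\end{aligned}
\end{equation}
Here $K=2U-E$ and $\nu^2=E^2+16-4w$ for $\eta=1$, while $K=\nu=E$ for
$\eta=-1$. Thus $R$ has degree at most four. We have $R(-2E)>0$, whereas
$R(w_L)<0$, $R(w_B)<0$, and
\begin{equation}
\label{rho}
\varrho\equiv[R(w_L)R(w_B)]^{1/2}
=4\mu^{-2}K^2U^2V^3(2\eps_L-E)(2U-E)(E^2-\mu^2)\sin\theta_1\sin\theta_2 .
\end{equation}

At $w_L$ and $w_B$ the form $Q$ factorizes into wave amplitudes. At $w_L$
we have $x=e^{i\theta_2}$, $y=\xi$, and all entries of $N(y)$ equal $V$.
The right-hand side of Eq.~(\ref{inv}) is then $V\ell_L^+\ell_L^-$. At
$w_B$ we have $t_2=0$, and $q$ is $t_1$ times the product of $VA+d_xB$
and its image under $x\leftrightarrow y$. By Eq.~(\ref{RH}) these factors
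are proportional to $A(1/x,y)$ and $A(1/y,x)$, which are the values of
$A$ at the two zeros of $s_y$. Hence, with nonzero constants,
\begin{equation}
\label{factor}
Q(w_L)\propto\ell_L^+\ell_L^-,\qquad Q(w_B)\propto\ell_B^+\ell_B^- .
\end{equation}
The two factors in each product are independent linear forms in $v$,
because $\varrho\neq0$.

We can now count the solutions. They are the sections of a rank-two
bundle on the $w$ sphere, obtained by gluing $(\Phi,\Psi)$ to $(F,D)$.
The gluing determinant is $2s_yh/(V-d_x)$. Along $|x|=1$ the winding
numbers of $V-d_x$, $h$, $s_x$ and $s_xs_y$ are $0,1,1$ and $0$, so the
bundle has degree zero. By the Birkhoff--Grothendieck theorem
\cite{Grothendieck} it has the form ${\cal O}(l)\oplus{\cal O}(-l)$.
There are thus exactly two independent solutions, unless some nonzero
solution has $\Phi,\Psi=O(w^{-2})$. Such a solution would have
$Q\equiv0$, and hence $\Psi\not\equiv0$ and
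$R=[(1-\eta z)(2\alpha\Phi/\Psi+\beta)/z^2]^2$. This is impossible: the
bracket is meromorphic near the interior of the cut, while $R$ changes
sign there.

If both incoming amplitudes of a solution vanish, then so do the outgoing
ones, by flux conservation. The solution then vanishes at $w_L$ and
$w_B$. Dividing it by $(w-w_L)(w-w_B)$ gives a solution of order
$w^{-2}$, which must be zero. Therefore no localized state is embedded in
the overlap of the bands, and the incoming amplitudes determine the
outgoing ones through a unitary $2\times2$ matrix $S$. Let $[\ell,\ell']$
denote the determinant of two linear forms on the space of solutions.
Unitarity gives
\begin{equation}
\label{cross}
P_\eta=|S_{BL}|^2=-\frac{S_{LB}S_{BL}}{\det S}
=\frac{[\ell_L^{\rm in},\ell_L^{\rm out}]\,[\ell_B^{\rm in},\ell_B^{\rm out}]}
{[\ell_L^{\rm in},\ell_B^{\rm in}]\,[\ell_L^{\rm out},\ell_B^{\rm out}]} .
\end{equation}
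The last expression does not depend on how the four amplitudes are
normalized.

To evaluate it, suppose for now that $R$, regarded as a binary quartic,
has no multiple root. Then the points $p=(w,Y)$ with $Y^2=R(w)$ form a
torus. Its coordinate is $\lambda=\int dw/Y$, counted from a branch
point, so that $\bar p=(w,-Y)$ has coordinate $-\lambda$. Define
\begin{equation}
\varphi(p)=\Phi+\frac{\beta-z^2Y/(1-\eta z)}{2\alpha}\,\Psi,\qquad
\varphi(p)\varphi(\bar p)=q/\alpha .
\end{equation}
The function $\varphi$ is holomorphic away from the lifted cut, also over
$w=\infty$. As a linear form in $v$, it annihilates one of the two null
directions of $Q$.

This null direction is the same on both banks. To see this, write $Q$ in
the variables $(F,D)$, where its coefficients are holomorphic across the
cut. Its discriminant is $R$ times the square of a nonvanishing function
of $x$. The square is unchanged by $x\to1/x$. So is the function itself,
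because the two arguments coincide at $x=1$. Hence $Y$ labels the null
directions in the same way on both banks, and
$\varphi|_{x=e^{ik}}=j(p)\,\varphi|_{x=e^{-ik}}$ with a scalar $j\neq0$.

It follows that $\varphi$ is a section of a line bundle on the torus.
The degree of this bundle is two, the number of zeros of $Q$ counted with
those at infinity. By the Riemann--Roch theorem its sections form a
two-dimensional space, so each of them comes from a solution. By
Eq.~(\ref{factor}), the four wave amplitudes are proportional to the
values of $\varphi$ at the four points over $w_L$ and $w_B$.

We find $j$ by taking $(\Phi,\Psi)=(1,0)$ on the bank $e^{-ik}$.
Equation (\ref{RH}) gives $v=t_2(V,-d_x)^T/[x(V+d_x)]$ on the bank
$x=e^{ik}$, and so
\begin{equation}
\label{jump}
j=\frac{zt_2\,(G+d_xY/\nu)}{2x(V+d_x)\alpha},\qquad
G=\frac{2VM_{11}-d_x(M_{12}+M_{21})}{z}.
\end{equation}
On this bank $s_xt_1/z=|t_1|^2/y$ and $d_x=-2i\sin k$. Substituting the
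entries of $M$, we obtain
\begin{gather}
\label{G}
G=2V(V^2+4\sin^2k)\,|t_1|^2/y-4UV\kappa d_y\sin^2k,\\
\label{Gid}
G^2-d_x^2R/\nu^2=4(V^2+4\sin^2k)\,|M_{11}|^2/y^2>0 .
\end{gather}

The real function $G$ is positive. Since $|t_1|\geq(U-y)\sin k$,
\begin{equation}
\label{Gbound}
yG/V\geq2(V^2-2)|t_1|^2+4f\sin^2k,\qquad
f=(U-y)^2+2|t_1|^2-U\kappa(1-y^2).
\end{equation}
Here $|t_1|^2=(U-y)^2-(U-y)\eps_x+1$. For $\eta=1$ we use
$U\kappa<2U^2-4U$, and for $\eta=-1$ we use $U\kappa<U^2+4-2U\eps_x$. The
resulting lower bounds on $f$ are linear in $\eps_x\in[-2,2]$ and
increase with $U$ for $U\geq2$, $0<y<1$. At $U=2$, $\eps_x=\pm2$, each is
at least $6-8y+3y^2$ or $6-16y+19y^2$. Both polynomials are positive, so
$f>0$. At $\sin k=0$, positivity of $G$ is clear from Eq.~(\ref{G}).

The jump determines the sum of the two zeros $\lambda_1,\lambda_2$ of
$\varphi$. Choose a solution whose zeros are off the lifted cut. With
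$\wp,\zeta,\sigma$ the Weierstrass functions of the torus, put
\[
X(\lambda)=\exp\left[\frac1{2\pi i}\int\ln j(\lambda')\,
\zeta(\lambda'-\lambda)\,d\lambda'\right].
\]
The integral runs over the two lifts $\pm Y(k)$ of the cut, oriented so
that $X$ has the jump $j$. We take $\ln j$ continuous and equal to zero
at $k=0$. By Eq.~(\ref{Gid}) and $G>0$, both factors $G\pm d_xY/\nu$ have
positive real part. Hence $\ln j$ reaches the same multiple of $2\pi i$
at $k=\pi$ on the two lifts.

The ratio $\varphi/X$ is thus meromorphic. Apart from
$\lambda_1,\lambda_2$, its divisor consists of the two points over
$w=-2E$. They have equal multiplicities and opposite coordinates. When
$\lambda$ is shifted by a period, $\zeta$ changes by a constant, and
$\ln X$ changes by that constant times $(2\pi i)^{-1}\int\ln j\,d\lambda$.
Comparing $\varphi/X$ with a ratio of $\sigma$ functions, as in Abel's
theorem, gives $\lambda_1+\lambda_2=\pm u$ modulo periods, where
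\[
u=\frac1{2\pi i}\int_{k=0}^{k=\pi}
\ln\frac{G+d_xY/\nu}{G-d_xY/\nu}\,\frac{dw}{Y}.
\]
Since $dw=-2(\eps_y-\eps_x)\sin k\,dk$, this is the positive real number
\begin{equation}
\label{u}
u=\frac4\pi\int_0^\pi\frac{(\eps_y-\eps_x)\sin^2k}{\nu G}\,
\frac{\artanh\chi}{\chi}\,dk,\qquad
\chi^2=-\frac{4R(w)\sin^2k}{\nu^2G^2}<1 .
\end{equation}
In the integrand $\eps_x=2\cos k$ and $\eps_y=y+1/y=E-2\cos k$, with
$0<y<1$. The sign in front of $u$ will not matter.

For sections whose zeros add up to $u$, the determinant of the
evaluations at $\lambda$ and $\lambda'$ is
$\sigma(\lambda-\lambda')\sigma(\lambda+\lambda'-u)$, up to factors that
depend on one point only. These factors cancel in Eq.~(\ref{cross}). Let
$\lambda_L,\lambda_B$ be the points of the incoming waves, so that
$-\lambda_L,-\lambda_B$ are those of the outgoing ones. With
$\lambda_\pm=\lambda_L\pm\lambda_B$ we get
\begin{equation}
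\label{wp}
P_\eta=\frac{\sigma^2(u)\,\sigma(2\lambda_L)\,\sigma(2\lambda_B)}
{\sigma^2(\lambda_-)\,\sigma(\lambda_+-u)\,\sigma(\lambda_++u)}
=\frac{\wp(\lambda_-)-\wp(\lambda_+)}{\wp(u)-\wp(\lambda_+)} .
\end{equation}

The values $\wp(\lambda_\pm)$ are algebraic. Write
$R=b_0w^4+4b_1w^3+6b_2w^2+4b_3w+b_4$. The invariants of $\wp$ are
\[
g_2=b_0b_4-4b_1b_3+3b_2^2,\qquad
g_3=b_0b_2b_4+2b_1b_2b_3-b_2^3-b_0b_3^2-b_1^2b_4 .
\]
Weierstrass's formula \cite{WW} states that
$2(w_B-w_L)^2\wp(\lambda_\mp)=R_{LB}\pm Y_LY_B$. Here $Y_{L,B}$ are the
values of $Y$ at $\lambda_{L,B}$, and
\[
R_{LB}=R(w_L)+\tfrac12R'(w_L)(w_B-w_L)+\tfrac1{12}R''(w_L)(w_B-w_L)^2 .
\]
Equation (\ref{wp}) becomes
$2/P_\eta-1=[2(w_B-w_L)^2\wp(u)-R_{LB}]/(Y_LY_B)$. The left-hand side is
positive and $|Y_LY_B|=\varrho$. We arrive at the main result,
\begin{equation}
\label{main}
P_\eta=\frac{2\varrho}
{\varrho+\left|2(w_B-w_L)^2\,\wp(u;g_2,g_3)-R_{LB}\right|},
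\end{equation}
where $R$, $\varrho$ and $u$ are given by Eqs.~(\ref{R}), (\ref{rho}) and
(\ref{u}).

Equation (\ref{main}) holds in the whole range (\ref{range}). The
discriminant of $R$ is a polynomial in $E,U,V$, and it does not vanish
identically, as one sees at $V=0$. Parameters with simple roots are
therefore dense. The matching condition (\ref{RH}) depends analytically
on the parameters, and its solution space always has dimension two. So
the solutions and $P_\eta$ vary continuously, and Eq.~(\ref{main})
extends to multiple roots, where $\wp$ becomes an elementary function.

We now consider strong anisotropy. All error terms below are uniform in
$\theta_1,\theta_2$. We have $E=U+O(U^{-1})$ and
$V=U-2\cos\theta_2+O(U^{-1})$. On the cut,
$G=2U^3V^3[1-2\eps_x/U+O(U^{-2})]$ and $\chi^2=O(U^{-4})$. Terms linear
in $\eps_x$ drop out of the integral (\ref{u}), which gives
$u=(UV)^{-3}[1+O(U^{-2})]$.

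The polynomial $U^{-12}R$ has bounded coefficients in the variable
$w/U^2$. Hence $g_2=O(U^{16})$, $g_3=O(U^{24})$ and
$\mu^2R_{LB}=O(U^{12})$. It follows that $\wp(u)=u^{-2}[1+O(U^{-8})]$ and
$P_\eta=\varrho u^2(w_B-w_L)^{-2}[1+O(U^{-4})]$. We insert
Eq.~(\ref{rho}) and $\mu(w_B-w_L)=U^2-2\mu U\cos\theta_2+O(1)$. For
either parity the result is
\begin{equation}
\label{asympt}
P_\eta=\frac{\sin\theta_1\sin\theta_2}{8\Delta^5}
\left[1+\frac{(5+4\cos\theta_1)\cos\theta_2}{\Delta}
+O(\Delta^{-2})\right].
\end{equation}
The cancellation found in Ref.~\cite{DS03} would allow a BP amplitude of
order $\Delta^{-1}$. With the BP velocity $\propto\Delta^{-1}$, this
would give a probability of order $\Delta^{-3}$. The true probability is
smaller by two more powers of $\Delta$.

One may ask whether fine tuning can make the antiresonance exact. By
Eq.~(\ref{main}), $P_\eta=0$ only if $u$ is a period. We show that this
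cannot happen for $\Delta\geq3$. In that case $6<E<U+2/3$ and
$V^2>E(E-4)>12$. On the cut, $y<0.27$, $y<1.61/E$, $U-y>0.84E$ and
$(\eps_y-\eps_x)/\nu\leq5/3$. The ratio $(\artanh\chi)/\chi$ is at most
$1$ for imaginary $\chi$, and at most $(1-\chi^2)^{-1/2}$ for real
$\chi$. Equations (\ref{blaschke}), (\ref{Gid}) and (\ref{Gbound}) then
give
\[
\frac{\artanh\chi}{\chi G}\leq\frac{y}{2V(V^2-2)|t_1|^2}.
\]
We use $V^2-2>0.277E^2$ and
$\int_0^\pi\sin^2k\,|e^{ik}-r|^{-2}dk=\pi/2r^2$, with $r=0.84E$. This
yields $u<14/(VE^5)<0.39/(VE^3)$.

For $-4E\leq w\leq-2E$ we have $\nu^2\leq E^2+16-4w<4.12E^2$, and
Eq.~(\ref{R}) gives $0<R<53V^2E^8$. Because $R$ changes sign, both lifts
of this interval lie on one real oval of the torus. The smallest positive
period is the integral of $dw/Y$ around that oval, and so is at least
\[
2\int_{-4E}^{-2E}R^{-1/2}\,dw>\frac{0.54}{VE^3}>u .
\]
These bounds are uniform and persist when roots of $R$ merge. Therefore
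$P_\eta>0$ throughout the overlap of the bands for every $\Delta\geq3$.

The exponent in Eq.~(\ref{asympt}) has a simple heuristic explanation,
which was not used above. A half chain with the defect at its end is
solvable by the Bethe ansatz \cite{Alcaraz} and does not mix BPs with
LDPs. The other half acts through virtual hops of the trapped excitation.
At order $U^{-1}$ these hops only shift $V$, so solvability is first lost
at order $U^{-2}$. A BP wave has amplitude $\sim U^{-1}$ on the defect.
The golden rule then gives $(U^{-3})^2$ divided by the BP velocity, that
is, $U^{-5}$.

We have obtained the exact probability of magnon-induced decay of an
excitation trapped on a defect in an XXZ chain. The antiresonance is
stronger than the leading-order theory indicated, but for $\Delta\geq3$
it is never complete. The solution covers the whole resonant region for
$\Delta\geq9/4$, and the range (\ref{range}) for weaker anisotropy. It
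does not address energies inside the two-magnon band or collisions of
more than two excitations.

For qubit arrays, Eq.~(\ref{main}) gives the probability that one passing
magnon removes an excitation stored on a detuned qubit. At $\Delta=10$
and at the centers of the two bands, the leading term of
Eq.~(\ref{asympt}) is about $10^{-6}$ per collision, even though the
process is fully resonant.

\end{document}
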